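\documentclass[aps,prd,onecolumn,10pt]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\ve}{\varepsilon}
\newcommand{\gz}{\mathring{\gamma}}

\begin{document}

\title{Nonlinear stability and finite-time singularities in scalar Einstein-aether cosmology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the full nonlinear vacuum equations of the scalar Einstein-aether theory near its flat, expanding Friedmann-Robertson-Walker solutions on the three-torus. The potential is arbitrary, and the squared tensor and scalar speeds are positive. Under a late-time monotonicity condition we prove that a solution with scale factor $a(t)$ is nonlinearly stable to the future if and only if $\int^\infty dt/a^2$ converges. For $a\propto t^n$ the condition is $n>1/2$. Stability holds without any symmetry, although the scalar mode is a ghost. In particular, small perturbations of the dust-like solution $a\propto t^{2/3}$ never form caustics, and their density contrast remains small. When the integral diverges, arbitrarily small smooth perturbations develop a curvature singularity in finite time. For concentrated plane-symmetric data the time of the singularity is obtained to leading order, and it does not depend on the coupling constants.
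\end{abstract}

\maketitle

\section{Introduction}

The idea that cosmic time may be a dynamical field, whose gradient singles out a state of rest, goes back to Szekeres \cite{Szek}. Preferred frames returned to gravitational physics with the Einstein-aether theory of Jacobson and Mattingly \cite{JM}. Haghani, Harko, Sepangi and Shahidi \cite{HHSS} combined the two ideas by taking the aether to be the unit gradient of a scalar $\phi$. They derived the field equations of this scalar Einstein-aether (SEA) theory, and showed that it has both decelerating and accelerating homogeneous solutions.

The same equations arise in other settings. For a constant potential they are the local equations of the infrared limit of projectable Ho\v{r}ava gravity \cite{Hor,JS}, in which dark matter appears as an integration constant \cite{Muk1}. They also describe mimetic matter with a $(\Box\phi)^2$ term, or imperfect dark matter. There the extra term produces a sound speed, and the potential can generate any expansion history \cite{CMV,MV}.

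The stability of these cosmologies has been studied at the linear level. The scalar mode has either a gradient instability or a negative kinetic energy \cite{Ram,Fir}, and similar problems affect large classes of extended models \cite{TK}. Possible end states of the gradient instability in Ho\v{r}ava gravity were recently examined in \cite{MRS}. On the ghost branch the linear modes oscillate, so that their classical fate is a nonlinear question.

A second nonlinear question comes from the fact that the aether lines are geodesics, and may form caustics \cite{BPS}. Mukohyama \cite{Muk2} conjectured that this does not happen in the full Ho\v{r}ava theory, and excluded plane-symmetric caustics for flat spatial slices. Capela and Ramazanov \cite{CR} suggested, without claiming a proof, that the $(\Box\phi)^2$ term alone may remove caustics. A smoothing mechanism of this kind was taken as an assumption in \cite{BR}.

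Rigorous results are available for other field equations. A well-posed Cauchy problem for the vector Einstein-aether theory was given in \cite{SBP}. In general relativity, accelerated expansion is known to be stabilizing \cite{Rin}. Future stability of $a=t^n$ on the torus was proved for a canonical scalar field with $2/3<n<1$ in \cite{Ber}, and for Einstein-de Sitter universes filled with a fluid in \cite{BFW}. To our knowledge, neither global stability nor singularity formation from small data has been proved for the SEA equations.

In this paper we settle both questions for small perturbations on the torus. The answer is governed by the function
\begin{equation}\label{tau}
\tau(t)=\int_{t_0}^{t}\frac{dt'}{a(t')^2},\qquad \tau_\infty=\lim_{t\to\infty}\tau(t).
\end{equation}
Every perturbation of size $\delta$ stays regular while $\delta\,\tau$ is small, and suitable perturbations become singular when $\delta\,\tau$ is of order one. Hence the homogeneous solutions are stable exactly when $\tau_\infty<\infty$.

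The main new tools are a positive energy, built from the spatial curvature, which controls the ghost together with the gravitons, and an exact reduction of the plane-symmetric equations to a variational wave equation coupled to one auxiliary field. We also use three known ideas: corrected energies \cite{Rin,AM}, an auxiliary connection variable \cite{NOR}, and the blow-up method of Glassey, Hunter and Zheng \cite{GHZ}.

Section~\ref{s2} contains the field equations. The stability theorem is proved in Section~\ref{s3}, and the singularity theorem in Section~\ref{s4}. They are applied to specific cosmologies in Section~\ref{s5}, and their scope is discussed in Section~\ref{s6}. The proofs of local existence and of the energy identities are given in the Appendices.

\section{Gravitational field equations in the aether frame}\label{s2}

In vacuum the action of \cite{HHSS} is
\begin{equation}\label{action}
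S=\frac{1}{2\kappa^2}\int d^4x\sqrt{-g}\Big[{}^{(4)}\!R+c_1\nabla_\mu\nabla_\nu\phi\nabla^\mu\nabla^\nu\phi+c_2(\Box\phi)^2-V(\phi)+\lambda(\nabla_\mu\phi\nabla^\mu\phi+1)\Big].
\end{equation}
We have dropped the $c_3$ term, which does not affect the field equations, and the flux coupling $c_4$, which vanishes without matter.

Let us use $t=\phi$ as time. The constraint sets the lapse to one. Up to a divergence, the Lagrangian is then
\[
\sqrt h\,\big[(1+c_1)K_{ij}K^{ij}-(1-c_2)K^2+R[h]-V(t)\big],
\]
where $h$ and $K_{ij}$ are the metric and the extrinsic curvature of the slices. The lapse equation only determines $\lambda$, and the $\phi$ equation follows from the others by diffeomorphism invariance \cite{JS}. We vary the shift and $h$, and then choose comoving coordinates. Thus $ds^2=-dt^2+h_{ij}dx^idx^j$, $K_{ij}=\frac12\partial_th_{ij}$ and $\Box\phi=-K$. With
\[
\xi=\frac{1-c_2}{1+c_1},\qquad \pi^i_j=K^i_j-\xi K\delta^i_j,
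\]
the equations state that $\pi^i_j$ is divergence free, and that
\begin{equation}\label{adm}
(1+c_1)\Big[(\partial_t+K)\pi^i_j-\tfrac12\delta^i_jK^k_l\pi^l_k\Big]+G^i_j[h]+\tfrac12V\delta^i_j=0 .
\end{equation}

The tensor and scalar modes have squared speeds
\[
c_T^2=\frac{1}{1+c_1},\qquad c_S^2=\frac{c_1+c_2}{(1+c_1)(2-c_1-3c_2)} .
\]
If either is negative, the linearized Cauchy problem is already ill posed. We assume throughout that both are positive, that is,
\begin{equation}\label{range}
c_1>-1,\qquad c_1+c_2>0,\qquad c_1+3c_2<2 .
\end{equation}
Then $1/3<\xi<1$, which is the ghost branch. We write
\[
b=3\xi-1>0,\qquad \ve=1-\xi>0,\qquad c^2=\frac{\ve}{b}=\frac{c_S^2}{c_T^2},\qquad \zeta=\frac{2\xi-1}{2b}.
\]

For a flat Friedmann-Robertson-Walker (FRW) metric with $H=\dot a/a$, Eq.~(\ref{adm}) becomes
\begin{equation}\label{frw}
(2-c_1-3c_2)(2\dot H+3H^2)=V(t).
\end{equation}
We fix a smooth solution on $[t_0,\infty)$ with $a(t_0)=1$, and assume that \emph{$\dot a\ge0$, and $\dot a$ is monotone at late times}. Space is the torus $(\mathbb R/L\mathbb Z)^3$, with Euclidean metric $\gz$ and any $L>0$.

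A general solution can be written as $h=c_T^2a^2\gamma$. We introduce the conformal time $d\eta=dt/a$, with $\eta(t_0)=0$, and denote $\partial_\eta$ by a prime. Then $\cH=a'/a=\dot a$ and $d\tau=d\eta/a$. Let
\[
u_{ij}=\tfrac12\gamma_{ij}',\qquad \theta=u^i_i,\qquad P^i_j=u^i_j-\xi\theta\delta^i_j,\qquad Q=u^i_jP^j_i,
\]
so that $K^i_j=H\delta^i_j+u^i_j/a$. From now on indices, $\nabla$, $\Ric$, $R$ and $G$ refer to $\gamma$. Subtracting Eq.~(\ref{frw}) from Eq.~(\ref{adm}) removes the potential, and leaves the exact equations
\begin{align}
&\nabla^ju_{ij}=\xi\nabla_i\theta,\label{mom}\\
&(P^i_j)'+(2\cH+\theta)P^i_j-\tfrac12Q\delta^i_j+G^i_j=0.\label{evP}
\end{align}
The second one is equivalent to
\begin{equation}\label{evu}
(u^i_j)'+(2\cH+\theta)u^i_j=-R^i_j+\Big(\zeta R-\frac{Q}{2b}\Big)\delta^i_j .
\end{equation}

Initial data are smooth pairs $(\gamma_0,u_0)$ that satisfy Eq.~(\ref{mom}). There is no other constraint, so that $\gamma_0$ is arbitrary when, for example, $u_0=0$. The following statement is proved in Appendix~\ref{appA}.

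\medskip
\noindent\textbf{Proposition.} \emph{Initial data determine a unique smooth solution on a maximal interval $[t_0,t_*)$. If $t_*<\infty$, then $\|\gamma^{-1}\|_{C^0}+\|\gamma\|_{C^2}+\|u\|_{C^1}$ is unbounded on this interval.}
\medskip

Below, $f\lesssim g$ means $f\le Cg$, where $C$ depends only on $c_1$, $c_2$, $L$ and the background.

\section{Nonlinear stability of the cosmological solutions}\label{s3}

Let $\|\cdot\|_j$ be the $H^j$ norm defined by $\gamma$ and $\nabla$. We measure the size of the data by
\[
\delta=\|\gamma_0-\gz\|_{H^4}+\|\Ric(\gamma_0)\|_3+\|u_0\|_4 .
\]

\noindent\textbf{Theorem 1.} \emph{There is $\delta_0>0$ such that the solution exists as long as $\delta(1+\tau)\le\delta_0$. During this time}
\begin{equation}\label{thm1}
\|\gamma-\gz\|_{H^4}\lesssim\delta(1+\tau),\qquad
\|u\|_4+\|\Ric\|_3\lesssim
\begin{cases}\delta/a&\text{if }\dot a\to0,\\ \delta&\text{otherwise.}\end{cases}
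\end{equation}
\emph{In particular, if $\tau_\infty<\infty$, all sufficiently small data give global solutions. These solutions are future causally geodesically complete, and $\gamma$ converges in $H^4$. The limit is flat if $\dot a\to0$.}
\medskip

The proof is a continuity argument. We work on an interval on which
\begin{equation}\label{boot1}
\|\gamma-\gz\|_{H^4},\quad \|u\|_4,\quad \|\Ric\|_3,\quad I=\int_0^\eta\|u\|_4\,d\eta'
\end{equation}
are all at most a small constant $\sigma$, and we improve these bounds. On such an interval the covariant and coordinate $H^j$ norms are uniformly equivalent for $j\le4$. The Sobolev and Poincar\'e constants are also uniform, and $\|\gamma-\gz\|_{H^4}\lesssim\delta+I$.

\subsection{The homogeneous modes}

The spatial average of $u$ is not controlled by $\nabla u$ or by the curvature, and must be treated separately. Let $\omega^I=dx^I+df^I$, $I=1,2,3$, be the $\gamma$-harmonic one-forms. By elliptic regularity they form a coframe that is uniformly $O(\sigma)$-close to $dx^I$. For a symmetric tensor $W$ we put $\overline W^{IJ}=\int W(\omega^I,\omega^J)\,dV$.

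\medskip
\noindent\textbf{Lemma.} \emph{For small $\sigma$ one has $\|\nabla\omega^I\|_0\lesssim\|\Ric\|_0$, and}
\begin{align}
\|W\|_0&\lesssim|\overline W|+\|\nabla W\|_0+\|W\|_{L^\infty}\|\Ric\|_0,\label{poin}\\
\Big|\int\langle W,\Ric\rangle dV\Big|&\lesssim\|\Ric\|_0\big(\|\nabla W\|_0+\|W\|_{L^\infty}\|\Ric\|_0\big).\label{ricmean}
\end{align}

\noindent\emph{Proof.} The functions $m^{IJ}=\langle\omega^I,\omega^J\rangle$ satisfy the Bochner identity
\begin{equation}\label{boch}
\tfrac12\Delta m^{IJ}=\Ric(\omega^I,\omega^J)+\langle\nabla\omega^I,\nabla\omega^J\rangle .
\end{equation}
Locally the $\omega^I$ are differentials of coordinates in which the inverse metric is $m^{IJ}$. Hence $|\nabla\omega|\lesssim|dm|$. We multiply Eq.~(\ref{boch}) by the deviation of $m^{IJ}$ from its mean, which is $O(\sigma)$ pointwise, and integrate. The Poincar\'e inequality gives
\[
\|dm\|_0^2\lesssim\|dm\|_0\|\Ric\|_0+\sigma\|dm\|_0^2,
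\]
and the first claim follows.

The components of $W$ in this coframe therefore differ from their means, in $L^2$, by at most $C(\|\nabla W\|_0+\|W\|_{L^\infty}\|\Ric\|_0)$. This proves (\ref{poin}). Integrating Eq.~(\ref{boch}) shows that $\int\Ric(\omega^I,\omega^J)dV=O(\|\Ric\|_0^2)$. Now write $\langle W,\Ric\rangle=W_{IJ}\Ric(\omega^I,\omega^J)$, and split $W_{IJ}$ into its mean and the remainder. This proves (\ref{ricmean}). $\square$
\medskip

Differentiating $\mathrm{div}\,\omega^I=0$ in time gives $\Delta (f^I)'=\mathrm{div}(2u\cdot\omega^I-\theta\omega^I)$, so that $\|(\omega^I)'\|_0\lesssim\|u\|_0$. We now differentiate $\bar u$ using Eq.~(\ref{evu}). The curvature terms are estimated by (\ref{ricmean}), with $W$ the symmetric part of $\omega^I\otimes\omega^J-\zeta m^{IJ}\gamma$. The result is
\begin{equation}\label{zero0}
|\bar u'+2\cH\bar u|\lesssim\|\Ric\|_0^2+\|u\|_4^2 .
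\end{equation}
Thus the homogeneous modes have no linear source.

\subsection{The curvature energy}

Write $(W_1,W_2)_j=\int\langle\nabla^jW_1,\nabla^jW_2\rangle dV$. Choose $\beta_0$ so large that
\begin{equation}\label{betas}
\beta_1=2\ve\beta_0-\xi(2\xi-1)>0,\qquad \beta_2=\frac{\beta_0}{2b}-\zeta>0 .
\end{equation}
This is possible because $\ve$ and $b$ are both positive. We define
\begin{align*}
T&=\frac12\sum_{j=0}^3\big[(u,u)_{j+1}+\beta_1(\theta,\theta)_{j+1}\big],\qquad
U=\frac12\sum_{j=0}^3\big[(\Ric,\Ric)_j+\beta_2(R,R)_j\big],\\
X&=\sum_{j=0}^3\big[(u,\Ric)_j+\beta_0(\theta,R)_j\big],\qquad E=T+U.
\end{align*}
Unlike the Hamiltonian, $E$ is positive. It is equivalent to $\|\nabla u\|_3^2+\|\Ric\|_3^2$. In Appendix~\ref{appB} we show that
\begin{align}
E'&=-4\cH T+O(\|u\|_4E),\label{dE}\\
X'&=-2\cH X+2(T-U)+O(\|u\|_4E).\label{dX}
\end{align}
Every error term contains a factor of $u$. This is the reason for using curvatures: the coordinate derivatives of $\gamma$ contain frozen gauge modes, which do not decay.

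The Lemma and Eq.~(\ref{zero0}) give, for small $\sigma$,
\begin{equation}\label{aux}
|X|\lesssim\sqrt{TU}+\|u\|_4U,\qquad \|u\|_4\lesssim|\bar u|+\sqrt T,\qquad |\bar u'+2\cH\bar u|\lesssim E+|\bar u|^2 .
\end{equation}
On any fixed compact time interval, Eqs.~(\ref{dE}) and (\ref{aux}) imply $E+|\bar u|^2\lesssim\delta^2$ for small $\delta$. We may therefore start the remaining estimates at a fixed late time, after which $\cH$ is monotone. There are two cases.

\subsection{The case $\dot a\to0$}

At late times $\cF=E+\cH X$ lies between $E/2$ and $2E$. Equations~(\ref{dE}) and (\ref{dX}) combine into
\[
(a^2\cF)'=a^2\cH'X+O(\|u\|_4a^2E).
\]
Since $\int|\cH'|d\eta<\infty$ and $I\le\sigma$, Gr\"onwall's inequality gives $E\lesssim\delta^2/a^2$.

The last estimate in (\ref{aux}) now yields $a^2|\bar u|\lesssim\delta+\int(\delta^2+a^2|\bar u|^2)d\eta$. We divide by $a(\eta)$ and use that $a$ is nondecreasing, obtaining
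\[
a|\bar u|\lesssim\delta+\int_0^\tau\big(\delta^2+a^2|\bar u|^2\big)d\tau' .
\]
For $\delta(1+\tau)\le\delta_0$, with $\delta_0$ small, this implies $a|\bar u|\lesssim\delta$. Hence $\|u\|_4\lesssim\delta/a$ and $I\lesssim\delta\tau$.

\subsection{The case $\dot a\ge\cH_0>0$}

Here $\tau_\infty<\infty$ automatically. We take $\cF=E+\nu X/\cH$, with a small constant $\nu>0$, so that again $E/2\le\cF\le2E$. Then
\[
\cF'=-4\cH T+\frac{2\nu}{\cH}(T-U)-2\nu X+\nu(\cH^{-1})'X+O(\|u\|_4E).
\]
By (\ref{aux}), $2\nu|X|\le\cH T+C\nu^2U/\cH+C\|u\|_4E$. If $2\nu\le\cH_0^2$ and $C\nu\le1$, we find
\[
\cF'\le-\cH T-\frac{\nu}{2\cH}\cF+C\big(|(\cH^{-1})'|+\|u\|_4\big)\cF .
\]
The coefficient of the last term has a bounded integral. With $ds=d\eta/\cH$ it follows that
\[
e^{\nu s/2}E+\int e^{\nu s/2}\cH T\,d\eta\lesssim\delta^2 .
\]
Consequently $\int E\,d\eta/\cH\lesssim\delta^2$. The Cauchy-Schwarz inequality also gives $\int\sqrt T\,d\eta\lesssim\delta$.

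For small $\sigma$, (\ref{aux}) implies $|\bar u|'+\cH|\bar u|\lesssim E$, so that $|\bar u|\lesssim\delta$. We divide this differential inequality by $\cH$ and integrate by parts, using $\int|(\cH^{-1})'|d\eta\le1/\cH_0$. This gives $\int|\bar u|d\eta\lesssim\delta$. Hence $\|u\|_4+I\lesssim\delta$.

\subsection{Global existence and completeness}

In both cases the four quantities (\ref{boot1}) are $O(\delta_0)$, and so they are below $\sigma/2$ if $\delta_0$ is small. Since $H^4\subset C^2$, the Proposition continues the solution for as long as $\delta(1+\tau)\le\delta_0$. This proves (\ref{thm1}).

If $\tau_\infty<\infty$, then $I$ is bounded and $\gamma$ converges in $H^4$. If also $\dot a\to0$, then $\Ric\to0$ and the limit is flat.

Finally, let $k^\mu$ be the affinely parametrized tangent of a future causal geodesic. The geodesic equation is $k^0dk^0/dt=-K_{ij}k^ik^j$. Since $H\ge0$ and $h_{ij}k^ik^j\le(k^0)^2$, it gives $d\ln k^0/d\eta\le\|u\|_{L^\infty}$. Thus $k^0$ is bounded, and the affine length $\int dt/k^0$ is infinite. This completes the proof of Theorem 1.

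\section{Formation of singularities}\label{s4}

In this Section we assume in addition that
\begin{equation}\label{slow}
\int_{t_0}^\infty\frac{\dot a^2}{a}\,dt<\infty .
\end{equation}
This holds for $a\propto t^n$ with $0\le n<1$. It forces $\cH\to0$, and hence $\int(|\cH'|+\cH^2)d\eta<\infty$.

For any smooth periodic function $p_0$ of $x=x^1$, the data
\begin{equation}\label{data}
\gamma_0=\gz,\qquad u_0=p_0(x)\,\mathrm{diag}\Big(1,\frac{\ve}{2\xi},\frac{\ve}{2\xi}\Big)
\end{equation}
satisfy Eq.~(\ref{mom}), because $P^1_1=0$. We put $N=\|p_0\|_{L^2(0,L)}$ and $\Pi=-\min p_0$, and suppose that $\Pi>0$.

\medskip
\noindent\textbf{Theorem 2.} \emph{For each $\vartheta\in(0,1)$ there is $\epsilon>0$ with the following property. If $N\le\epsilon\min(1,\Pi)$ and $\tau_\infty>4(1+\vartheta)/\Pi$, then the solution with data (\ref{data}) has $t_*<\infty$, and}
\begin{equation}\label{life}
\frac{4(1-\vartheta)}{\Pi}\le\tau(t_*)\le\frac{4(1+\vartheta)}{\Pi}.
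\end{equation}
\emph{On $[t_0,t_*)$ one has $|\gamma-\gz|\le\vartheta$, while the invariants $\Box\phi$ and ${}^{(4)}\!R_{\mu\nu}\nabla^\mu\phi\nabla^\nu\phi$ are unbounded.}
\medskip

The ratio $N/\Pi$ depends only on the shape of $p_0$, and is small for a narrow negative bump. If $\tau_\infty=\infty$, the amplitude of such a bump can be arbitrarily small.

\subsection{The plane-symmetric equations}

By uniqueness the solution inherits the symmetries of the data, so that $\gamma=A^2dx^2+B^2[(dx^2)^2+(dx^3)^2]$, where $A$ and $B$ depend on $(\eta,x)$. We set
\[
D=A^{-1}\partial_x,\qquad p=\frac{A'}{A},\qquad q=\frac{B'}{B},\qquad e=\frac{DB}{B},\qquad d=p-q,
\]
and define $v$ by $q=c^2(d+v)$. Then
\[
P^1_1=-\ve v,\qquad P^1_1-P^2_2=d,\qquad G^1_1=e^2,\qquad G^2_2=De+e^2,\qquad \theta=\frac{2d}{b}+3c^2v.
\]
Equations (\ref{mom}) and (\ref{evP}) reduce to
\begin{align}
\ve Dv&=2ed,\label{vx}\\
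v'+2\cH v&=-\tfrac32c^2v^2+(c^2d^2+e^2)/\ve,\label{vt}\\
d'+(2\cH+\theta)d&=De .\label{dt}
\end{align}

The useful variable is $z=B^{1/\ve}$. In terms of it
\begin{equation}\label{dict}
e=\ve\frac{Dz}{z},\qquad d=b\frac{z'}{z}-v,\qquad p=2\xi\frac{z'}{z}-v,\qquad \theta=2\frac{z'}{z}-v .
\end{equation}
We add Eqs.~(\ref{vt}) and (\ref{dt}) and use $2/b=1+3c^2$. The terms in $d^2$ and $e^2$ cancel, leaving
\begin{equation}\label{wave}
z''+2\cH z'-c^2D^2z=vz'-\frac{v^2z}{2b},\qquad \varpi'=-v\varpi,\qquad \varpi\equiv Az^{-2\xi}.
\end{equation}
Initially $z=A=1$, $v=0$ and $z'=p_0/2\xi$. For $v=\cH=0$, Eq.~(\ref{wave}) is a variational wave equation of the type studied in \cite{GHZ}. Our task is to control the expansion and the backreaction $v$ over the long time needed by a small perturbation.

Let $\bar z=\int Az\,dx/\int A\,dx$ and $y=z-\bar z$, and define
\[
r_\pm=a\,(z'+\cH y\pm cDz),\qquad L_\pm=\partial_\eta\mp cD .
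\]
Using $[\partial_\eta,D]=-pD$ and Eq.~(\ref{wave}), we obtain
\begin{align}
L_\pm r_\pm&=-\frac{\xi}{2az}\,(r_\pm^2-r_\mp^2)+\Phi_\pm,\label{riem}\\
\Phi_\pm&=\frac{\xi\cH y}{z}(r_\pm-r_\mp)+vr_\pm+a\Big[(\cH'+\cH^2)y-\cH\bar z'-\cH vy-\frac{v^2z}{2b}\Big].\notag
\end{align}
The term $\cH y$ in $r_\pm$ has removed a linear coupling $-\cH r_\mp$, whose coefficient is not integrable in time.

For any function $f$,
\[
(\varpi f)'\mp c\,\partial_x(z^{-2\xi}f)=\varpi\Big[L_\pm f-vf+\frac{\xi}{az}(r_\pm-r_\mp)f\Big].
\]
For $f=r_\pm^2$ the cubic terms are $-\varpi\xi(r_\pm-r_\mp)r_+r_-/(az)$. They cancel in the sum over both signs, so that
\begin{equation}\label{bal}
\big[\varpi(r_+^2+r_-^2)\big]'-c\,\partial_x\big[z^{-2\xi}(r_+^2-r_-^2)\big]=\varpi\sum_\pm\big(2r_\pm\Phi_\pm-vr_\pm^2\big).
\end{equation}

\subsection{A priori bounds}

Let $\cE^2=\int\varpi(r_+^2+r_-^2)dx$, so that $\cE(0)\lesssim N$. We claim that there is a constant $M\ge1$ such that, for all small $\sigma$, a smooth solution satisfies
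\begin{equation}\label{boot2}
\tfrac12\le A,z\le2,\qquad \cE\le MN,\qquad a\|v\|_{L^\infty}\le N
\end{equation}
as long as
\begin{equation}\label{window}
N(1+\tau)\le\sigma .
\end{equation}
We assume (\ref{boot2}) and improve it, displaying the dependence on $M$. We will repeatedly use $\eta\le a\tau$, which holds because $a$ is nondecreasing.

Since $y$ vanishes somewhere and $\cH$ is bounded,
\[
\|y\|_{L^\infty}+\|z'\|_{L^2}+\|Dz\|_{L^2}\lesssim\cE/a .
\]
By Eq.~(\ref{vx}), the oscillation of $v$ in $x$ is $O(M^2N^2/a^2)$. By Eq.~(\ref{vt}), $(a^2\int v\,dx)'=O(M^2N^2)$. Therefore
\begin{equation}\label{vb}
a\|v\|_{L^\infty}\lesssim M^2N^2(1+\eta)/a\lesssim M^2\sigma N .
\end{equation}

Next let $J=\int Az'dx$. Equations (\ref{dict}) and (\ref{wave}) give
\[
J'+2\cH J=\int A\Big(\frac{2\xi z'^2}{z}-\frac{v^2z}{2b}\Big)dx,\qquad \bar z'=\frac{J+\int Apy\,dx}{\int A\,dx}.
\]
Hence $a^2|\bar z'|\lesssim N+M^2N^2(1+\eta)$. An integration by parts shows that $\int\eta a'a^{-2}d\eta\le\tau$. It follows that
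\begin{equation}\label{zb}
\int a\cH|\bar z'|\,d\eta\lesssim N(1+M^2\sigma),\qquad |\bar z-1|\lesssim\sigma(1+M^2\sigma).
\end{equation}
Moreover, $\|y\|_{L^\infty}\lesssim M\sigma$ and $|\ln\varpi|\le N\tau\le\sigma$.

The sources in Eq.~(\ref{riem}) obey
\begin{equation}\label{Phib}
|\Phi_\pm|\lesssim\frac{MN}{a}(|r_+|+|r_-|)+\Psi,\qquad \Psi=(|\cH'|+\cH^2)\cE+a\cH|\bar z'|+\frac{MN^2}{a}.
\end{equation}
Integrating Eq.~(\ref{bal}) in $x$ gives $\cE'\lesssim MN\cE/a+\Psi$. By Gr\"onwall's inequality,
\[
\cE\le Ce^{CM\sigma}(1+M^2\sigma)N,
\]
where $C$ is independent of $M$. We fix $M=\max(1,4C)$ and then take $\sigma$ small. All the bounds (\ref{boot2}) are now strictly improved, which proves the claim. We have also shown that
\begin{equation}\label{close}
A,z=1+O(\sigma),\qquad \int\Psi\,d\eta\lesssim N .
\end{equation}

We need one more estimate, along the characteristics of $L_\pm$, which satisfy $dx/d\eta=\mp c/A$. Lift the solution to $x\in\mathbb R$, and integrate Eq.~(\ref{bal}) over a backward characteristic triangle of height at most one. Its base covers a bounded number of periods. The outward fluxes through its two sides are $2cz^{-2\xi}r_\mp^2\ge0$. By (\ref{Phib}) and (\ref{close}), the source contributes $O(N^2)$. Thus $\int r_\mp^2d\eta\lesssim N^2$ along any segment of an $L_\pm$ characteristic of duration at most one. Summing over consecutive segments, and using the monotonicity of $a$, we obtain
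\begin{equation}\label{flux}
\int r_\mp^2\,\frac{d\eta}{a}\lesssim N^2(1+\tau)\quad\text{along every }L_\pm\text{ characteristic.}
\end{equation}

\subsection{The blow-up time}

Along an $L_\pm$ characteristic let $k=2\xi r_\pm$. Its initial value is $p_0$ at the starting point. In (\ref{Phib}) we use $N|r_\pm|\le\sigma r_\pm^2+N^2/\sigma$ and $N|r_\mp|\le r_\mp^2+N^2$. Equations (\ref{riem}), (\ref{window}), (\ref{close}) and (\ref{flux}) then give
\begin{equation}\label{ric}
\Big|\frac{dk}{d\tau}+\frac{k^2}{4}\Big|\le\frac{C\sigma}{4}k^2+\Theta,\qquad \int\Theta\,d\tau\le CN,
\end{equation}
with $C$ independent of $\sigma$. Given $\vartheta$, we choose $\sigma$ small and then $\epsilon\ll\sigma$. Condition (\ref{window}) holds for $\tau\le8/\Pi$, since there $N(1+\tau)\le9\epsilon$.

On a characteristic that starts at a minimum of $p_0$,
\[
-k\ge Y\equiv\Pi-CN+\frac{1-C\sigma}{4}\int_0^\tau k^2d\tau' .
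\]
Hence $dY/d\tau\ge(1-C\sigma)Y^2/4$. The solution cannot be smooth beyond $\tau=4/[(1-C\sigma)(\Pi-CN)]$, and this proves the upper bound in (\ref{life}).

On every characteristic, (\ref{ric}) gives $k\le\max p_0+CN$. Consider an interval on which $k<0$, beginning at $\tau=0$ or at a zero of $k$. There
\[
|k|\le\Pi+CN+\frac{1+C\sigma}{4}\int k^2d\tau' .
\]
Thus $r_\pm$ are uniformly bounded up to any time with $\tau<4/[(1+C\sigma)(\Pi+CN)]$.

It remains to check that the solution continues while $r_\pm$ are bounded. In that case $\partial_xz$ is bounded, and so is $\partial_xv$, by Eq.~(\ref{vx}). The equation for $\varpi$ then bounds $\partial_xA$. The $x$ derivative of Eq.~(\ref{riem}) is a linear system for $\partial_xr_\pm$ with bounded coefficients and sources, so that $\partial_xr_\pm$ are bounded. Repeating the first steps, we bound $\partial_x^2z$, $\partial_x^2v$ and $\partial_x^2A$. The Proposition now applies, and this proves the lower bound in (\ref{life}).

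At $t_*$, therefore, $r_+$ and $r_-$ are bounded above, and at least one of them is unbounded below. By (\ref{dict}), $K=-\Box\phi$ is unbounded below. Along an aether line, the Raychaudhuri equation gives
\[
\int_{t_0}^t{}^{(4)}\!R_{\mu\nu}\nabla^\mu\phi\nabla^\nu\phi\,dt'=K(t_0)-K(t)-\int_{t_0}^tK_{ij}K^{ij}dt' .
\]
Since $v$ is bounded, integrating Eq.~(\ref{vt}) at fixed $x$ bounds $\int(d^2+e^2)d\eta$ uniformly. The last integral above is thus uniformly bounded, and so ${}^{(4)}\!R_{\mu\nu}\nabla^\mu\phi\nabla^\nu\phi$ is unbounded. Together with (\ref{close}), this completes the proof of Theorem 2.

\section{Cosmological solutions}\label{s5}

We call an FRW solution \emph{future stable} if all data with sufficiently small $\delta$ give global solutions, along which $\|\gamma-\gz\|_{H^4}+\|u\|_4$ is uniformly small.

\medskip
\noindent\textbf{Corollary.} \emph{Assume (\ref{range}). Let $\dot a>0$, and let the deceleration parameter $-a\ddot a/\dot a^2$ be monotone at late times. Then the FRW solution is future stable if and only if $\int^\infty dt/a^2<\infty$. If the integral diverges, there are data arbitrarily small in every $C^k$ norm whose development is singular at a finite time.}
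\medskip

\noindent\emph{Proof.} The sign of $\ddot a$ is eventually fixed, so that Theorem 1 applies. It gives stability when $\tau_\infty<\infty$. The deceleration parameter equals $-d\ln\cH/d\ln a$. If its limit is below one, then $\tau_\infty=\int da/(a^2\cH)$ converges. Hence $\tau_\infty=\infty$ implies $\cH\lesssim a^{-1/2}$, and the integral (\ref{slow}), which equals $\int\cH\,da/a$, converges. Theorem 2 then applies to all small positive multiples of a fixed narrow negative bump. $\square$

\subsection{The case $V=0$}

The dust-like vacuum solution $a\propto t^{2/3}$ of \cite{HHSS} is future stable for all couplings in the range (\ref{range}). The density $\varrho$ of the effective dark matter is defined \cite{Muk1} by
\[
2\kappa^2\varrho=R[h]-(1+c_1)K^i_j\pi^j_i .
\]
Comparing it with its background value $\varrho_0$, we have
\[
\frac{\varrho}{\varrho_0}-1=\frac{R+2b\cH\theta-Q}{3b\cH^2}.
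\]
Since $\cH^2\propto1/a$, the bounds (\ref{thm1}) show that this contrast is $O(\delta)$ uniformly in space and time. In particular, $\varrho$ stays positive. For pressureless dust in general relativity, the linear contrast instead grows like $a$.

Flat space on the torus is also a solution for $V=0$. It is unstable by Theorem 2, with $t_*-t_0\approx4/\Pi$.

\subsection{The case $V\neq0$}

For constant $V>0$, Eq.~(\ref{frw}) has the de Sitter solution and the solution $a\propto\sinh^{2/3}(3H_0t/2)$, where $H_0$ is the de Sitter rate. Both are future stable. More generally, Theorem 1 shows that every expanding solution which eventually accelerates is future stable, whatever the potential.

The potential
\[
V(\phi)=\frac{(2-c_1-3c_2)\,n(3n-2)}{\phi^2},
\]
of the form already used by Szekeres, supports $a\propto t^n$. For $n>0$ this solution is future stable if and only if $n>1/2$. In the unstable cases Theorem 1 gives a lower bound on the lifespan for all data of size $\delta$, and Theorem 2 shows that the order of this bound is attained. The shortest lifespan satisfies
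\[
t_*\asymp\delta^{-1/(1-2n)}\quad(n<1/2),\qquad \ln t_*\asymp\delta^{-1}\quad(n=1/2).
\]

\section{Discussion and final remarks}\label{s6}

We have determined which of the expanding vacuum solutions of the SEA theory survive small inhomogeneous perturbations. The ghost does not by itself cause a classical instability on the torus. The perturbation of the extrinsic curvature falls off like $a^{-2}$ in the decelerating models, and the outcome depends on whether this rate is integrable in time.

Theorem 2 shows that the higher-derivative terms of the action (\ref{action}) do not make the theory regular, but they do change the nature of the singularity. Neighboring aether lines stay at a finite distance, and the singularity arises from the steepening of a sound wave. In the unperturbed background, a Jacobi field with initial expansion $H+p_0$ is proportional to $a(1+p_0\tau)$, and first vanishes at $\tau=1/\Pi$. By (\ref{life}), the aether terms postpone the breakdown by a factor of four in $\tau$, whatever the values of $c_1$ and $c_2$. There is no conflict with the plane-symmetric result of \cite{Muk2}, which assumes flat slices, whereas our $B$ depends on $x$. The conjecture made there for the theory with higher spatial curvature terms is not decided by our results.

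Several limitations should be noted. The theorems are classical, and do not address the quantum decay of the vacuum into ghosts \cite{Ram}. They concern compact spatial sections, and their constants depend on $L$ and $c_S$. They therefore do not exclude the growth of structure outside the sound horizon.

Dust comoving with the aether can be added to all of our solutions, for any $c_4$, since its terms in the field equations of \cite{HHSS} only shift $\lambda$. Matter that moves relative to the aether, and fluids with pressure, are not covered. Neither are the self-accelerating vacuum solutions of \cite{HHSS}, which lie on the boundary $c_1+3c_2=2$ of the range (\ref{range}), where Eq.~(\ref{frw}) leaves $a(t)$ undetermined.

\appendix

\section{Proof of local existence}\label{appA}

We use an auxiliary variable, in the spirit of \cite{NOR}. Let
\[
M_i=\nabla_jP^j_i,\qquad \Gamma_i=\gamma^{jk}(\partial_k\gamma_{ij}-\xi\,\partial_i\gamma_{jk}).
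\]
The terms with derivatives of $u$ in $\Gamma_i'$ and $2M_i$ agree. Hence $\Gamma_i'=2M_i+\mathcal B_i$, where $\mathcal B_i$ is bilinear in $u$ and $\partial\gamma$, with coefficients depending on $\gamma$.

Introduce a new unknown $F_i$, with $F_i'=\mathcal B_i$ and $F_i=\Gamma_i$ initially. Put $Z=\Gamma-F$, so that $Z'=2M$. The reduced system is obtained by replacing $R_{ij}$ with $R_{ij}-\nabla_{(i}Z_{j)}$ in Eq.~(\ref{evu}), both in the Ricci tensor and in its trace.

In the variables $\gamma$, $F$, $w=\gamma'$ and $D_{kij}=\partial_k\gamma_{ij}$, with $T_k=\gamma^{ij}D_{kij}$, the principal part of the reduced system is
\begin{align*}
w_{ij}'&=\partial^kD_{kij}-2\partial_{(i}F_{j)}-(2\xi-1)\partial_{(i}T_{j)}+2\zeta\gamma_{ij}\partial^k(F_k-\ve T_k),\\
D_{kij}'&=\partial_kw_{ij},\qquad F_i'=0,\qquad \gamma_{ij}'=0 .
\end{align*}
Consider a plane wave along a unit covector $\ell$. The variables $\gamma$, $F$ and the components of $D_k$ orthogonal to $\ell$ have zero speed. Writing the first equation as $w'=\partial_\ell\mathcal Y$, we find $\mathcal Y'=\partial_\ell(\mathcal Aw)$, where
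\[
\mathcal Aw=w-(2\xi-1)(\ell\otimes\ell+c^2\gamma)\,\mathrm{tr}\,w .
\]
The map $\mathcal A$ is the identity on traceless tensors. Its remaining eigenvalue is $1-(2\xi-1)(1+3c^2)=c^2>0$. For $\xi\ne1/2$ this differs from one, while for $\xi=1/2$ the map is the identity. In both cases $\mathcal A$ is diagonalizable and invertible.

Since $\mathcal Y=\mathcal AD_\ell$ modulo zero-speed variables, $\mathcal Y$ can replace $D_\ell$ as an unknown. The principal symbol is therefore diagonalizable, with real speeds $0,\pm1,\pm c$ of constant multiplicities. It thus has a smooth symmetrizer.

A symmetrizable quasilinear first-order system on the torus has a unique local smooth solution for smooth data. The solution continues as long as it is bounded in $C^1$ and its values stay in a compact subset of the domain of the coefficients (\cite{Tay}, Sec.~5.2). The relation $D_k=\partial_k\gamma$ is preserved, because the difference has zero time derivative.

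It remains to show that $Z=0$. For any family of metrics,
\[
M_j'=\nabla_i(P^i_j)'+P^i_j\nabla_i\theta-\tfrac12\nabla_jQ .
\]
The divergence of the left-hand side of Eq.~(\ref{evP}) is therefore $M_j'+(2\cH+\theta)M_j$. For the reduced system that left-hand side equals $\nabla_{(i}Z_{j)}-\frac12\gamma_{ij}\nabla^kZ_k$. Hence
\[
Z_j''+(2\cH+\theta)Z_j'=\Delta Z_j+R_j^kZ_k .
\]
This is a linear wave equation with zero data, and so $Z=M=0$. Conversely, every solution of Eqs.~(\ref{mom}) and (\ref{evP}) solves the reduced system with $F=\Gamma$. This gives uniqueness and the continuation criterion of the Proposition.

\section{Proof of the energy identities}\label{appB}

Let $*$ denote any linear combination of contractions with constant coefficients. In three dimensions the Riemann tensor is linear in $\Ric$. Equation~(\ref{evu}), the variation formula for the Ricci tensor, and the constraint (\ref{mom}) give
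\begin{align*}
u'&=-2\cH u-\Ric+\zeta R\gamma+u*u, & \theta'&=-2\cH\theta-\frac{R}{2b}+u*u,\\
\Ric'&=-\Delta u+(2\xi-1)\nabla^2\theta+\Ric*u, & R'&=-2\ve\Delta\theta+\Ric*u .
\end{align*}

We apply $\nabla^j$ or $\nabla^{j+1}$, with $0\le j\le3$, and integrate by parts, using $\mathrm{div}\,\Ric=\frac12\nabla R$ and $\mathrm{div}\,u=\xi\nabla\theta$. With $\simeq$ denoting equality up to $O(\|u\|_4E)$, the result is
\begin{align*}
\tfrac12(u,u)_{j+1}'&\simeq-2\cH(u,u)_{j+1}-(u,\Ric)_{j+1}+\zeta(\theta,R)_{j+1},\\
\tfrac12(\Ric,\Ric)_j'&\simeq(u,\Ric)_{j+1}-(\xi-\tfrac12)(\theta,R)_{j+1},\\
\tfrac12(\theta,\theta)_{j+1}'&\simeq-2\cH(\theta,\theta)_{j+1}-\tfrac{1}{2b}(\theta,R)_{j+1},\\
\tfrac12(R,R)_j'&\simeq2\ve(\theta,R)_{j+1},\\
(u,\Ric)_j'&\simeq-2\cH(u,\Ric)_j-(\Ric,\Ric)_j+\zeta(R,R)_j+(u,u)_{j+1}-\xi(2\xi-1)(\theta,\theta)_{j+1},\\
(\theta,R)_j'&\simeq-2\cH(\theta,R)_j-\tfrac{1}{2b}(R,R)_j+2\ve(\theta,\theta)_{j+1}.
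\end{align*}

The discarded terms contain no $\cH$, and have four origins:
\begin{enumerate}
\item the quadratic terms in the four evolution equations;
\item the time derivatives of the metric and volume form, which insert a factor of $u$;
\item the commutators $[\partial_\eta,\nabla^k]W=\sum_{i<k}\nabla^{i+1}u*\nabla^{k-1-i}W$;
\item interchanges of derivatives in $\nabla^{k+2}W$, which produce $\sum_{i\le k}\nabla^i\Ric*\nabla^{k-i}W$.
\end{enumerate}
Each of them is the integral of a product of three factors, at least one of which is $u$ or a derivative of $u$. We place one factor in $L^2$, and estimate the other two by
\[
\|\nabla^iW_1*\nabla^kW_2\|_0\lesssim\|W_1\|_3\|W_2\|_3,\qquad i+k\le3,
\]
with $W_1,W_2\in\{u,\nabla u,\Ric\}$. Whenever at most one factor is an undifferentiated $u$, this gives the bound
\[
C\|u\|_4\big(\|\nabla u\|_3+\|\Ric\|_3\big)^2\lesssim\|u\|_4E .
\]
The only other term is $\int u*u*\Ric\,dV$, which occurs in the last two identities for $j=0$. It satisfies the same bound by (\ref{ricmean}), applied to $W=u*u$.

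In the sum that defines $E'$, the terms $(u,\Ric)_{j+1}$ cancel. By (\ref{betas}), the coefficient of $(\theta,R)_{j+1}$ is
\[
\zeta-\Big(\xi-\frac12\Big)-\frac{\beta_1}{2b}+2\ve\beta_2=b\zeta-\Big(\xi-\frac12\Big)=0 .
\]
This proves Eq.~(\ref{dE}). Adding $\beta_0$ times the sixth identity to the fifth, and using (\ref{betas}) again, proves Eq.~(\ref{dX}).

\begin{thebibliography}{99}
\bibitem{Szek} G. Szekeres, Phys. Rev. \textbf{97}, 212 (1955).
\bibitem{JM} T. Jacobson and D. Mattingly, Phys. Rev. \textbf{D 64}, 024028 (2001).
\bibitem{HHSS} Z. Haghani, T. Harko, H. R. Sepangi, and S. Shahidi, arXiv:1404.7689.
\bibitem{Hor} P. Ho\v{r}ava, Phys. Rev. \textbf{D 79}, 084008 (2009).
\bibitem{JS} T. Jacobson and A. J. Speranza, arXiv:1405.6351; arXiv:1503.08911.
\bibitem{Muk1} S. Mukohyama, Phys. Rev. \textbf{D 80}, 064005 (2009).
\bibitem{CMV} A. H. Chamseddine, V. Mukhanov, and A. Vikman, JCAP \textbf{1406}, 017 (2014).
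\bibitem{MV} L. Mirzagholi and A. Vikman, arXiv:1412.7136.
\bibitem{Ram} S. Ramazanov, F. Arroja, M. Celoria, S. Matarrese, and L. Pilo, JHEP \textbf{1606}, 020 (2016).
\bibitem{Fir} H. Firouzjahi, M. A. Gorji, and S. A. Hosseini Mansoori, arXiv:1703.02923.
\bibitem{TK} K. Takahashi and T. Kobayashi, arXiv:1708.02951.
\bibitem{MRS} S. Mukohyama, J. Radkovski, and S. Sibiryakov, arXiv:2604.09400.
\bibitem{BPS} D. Blas, O. Pujolas, and S. Sibiryakov, JHEP \textbf{0910}, 029 (2009).
\bibitem{Muk2} S. Mukohyama, JCAP \textbf{0909}, 005 (2009).
\bibitem{CR} F. Capela and S. Ramazanov, arXiv:1412.2051.
\bibitem{BR} E. Babichev and S. Ramazanov, arXiv:1609.08580.
\bibitem{SBP} O. Sarbach, E. Barausse, and J. A. Preciado-L\'opez, arXiv:1902.05130.
\bibitem{Rin} H. Ringstr\"om, Invent. Math. \textbf{173}, 123 (2008).
\bibitem{Ber} L. Bernhardt, arXiv:2508.15303.
\bibitem{BFW} L. Bernhardt, D. Fajman, and Z. Wyatt, arXiv:2607.09326.
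\bibitem{AM} L. Andersson and V. Moncrief, J. Differential Geom. \textbf{89}, 1 (2011).
\bibitem{NOR} G. Nagy, O. E. Ortiz, and O. A. Reula, Phys. Rev. \textbf{D 70}, 044012 (2004).
\bibitem{GHZ} R. T. Glassey, J. K. Hunter, and Y. Zheng, J. Differential Equations \textbf{129}, 49 (1996).
\bibitem{Tay} M. E. Taylor, \emph{Pseudodifferential Operators and Nonlinear PDE} (Birkh\"auser, Boston, 1991).
\end{thebibliography}

\end{document}
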